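\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\title{Many orthogonal decompositions into rainbow perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two $1$-factorizations of $K_n$ are orthogonal if the perfect matchings of each are rainbow in the colouring given by the other. Finding the largest number of pairwise orthogonal $1$-factorizations is the complete graph version of Euler's problem on orthogonal Latin squares. This number is less than $n$, and linear lower bounds come from finite fields, for special orders. We show that for every large even $n$ it is at least $n/(h\log^9 n)$, where $h$ is the distance from $n/2$ to the second prime above it. This gives $n^{0.474}$ pairwise orthogonal $1$-factorizations for every large even $n$, and $n^{0.95-o(1)}$ for almost every even $n$. Under Cram\'er's conjecture on prime gaps it determines the answer up to a polylogarithmic factor.
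\end{abstract}

\section{Introduction}
A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges have the same colour. A Latin square of order $n$ is a proper colouring of $K_{n,n}$ with $n$ colours. Two Latin squares are \emph{orthogonal} if every colour class of one is a rainbow perfect matching in the other. Euler asked for which $n$ such a pair exists, and a central problem in design theory is to find the largest number $N(n)$ of pairwise orthogonal Latin squares. Finite fields give $N(n)=n-1$ for prime powers. For general $n$, the work of Chowla, Erd\H{o}s and Straus~\cite{CES}, Wilson~\cite{Wilson} and Beth~\cite{Beth} gives only $N(n)\geq n^{1/14.8}$ for large $n$. See~\cite{Rosin} for recent progress on small orders.

Montgomery, Pokrovskiy and Sudakov~\cite{MPS} studied decompositions into spanning rainbow subgraphs in both $K_{n,n}$ and $K_n$. They obtained near-decompositions with respect to one given colouring. This paper concerns exact decompositions of $K_n$ which are rainbow with respect to many colourings at once.

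\subsection*{Orthogonal $1$-factorizations}
For even $n$, a \emph{$1$-factorization} of $K_n$ is a proper colouring with $n-1$ colours. Two of them are \emph{orthogonal} if every colour class of one is rainbow in the other. Let $\nu(n)$ be the largest number of pairwise orthogonal $1$-factorizations of $K_n$. Such a family of size $k$ is equivalent to $k$ pairwise orthogonal symmetric Latin squares of order $n-1$, and to a $k$-dimensional Room cube of side $n-1$; see~\cite{Horton} and the survey~\cite{DS}.

For $n\geq4$ we have $\nu(n)\leq n-3$. Indeed, fix an edge $xy$ and a third vertex $z$. In each factorization the colour class of $xy$ matches $z$ to some vertex, and these vertices must be distinct.

The statement that $\nu(n)\geq2$ for all even $n\geq8$ is the existence theorem for Room squares~\cite{MW}. Dinitz~\cite{Dinitz87} proved that $\nu(n)\geq5$ for even $n\geq18$. Gross, Mullin and Wallis~\cite{GMW} proved that $\nu(n)\to\infty$. Much more is known when $n-1$ is a prime power. If $n-2=2^at$ with $t$ odd, then $\nu(n)\geq t$ for such $n$~\cite{Dinitz79}. In particular $\nu(n)\geq n/2-1$ infinitely often, and this value is conjectured to be an upper bound for all $n$ (see~\cite{DS}). For general $n$ we know of no published lower bound which is a power of $n$.

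Our main result shows that an almost linear bound holds whenever $n/2$ is close to primes. Let $h(n)$ be the least $h$ such that the interval $(n/2,n/2+h]$ contains two primes.

\begin{theorem}\label{main}
For every sufficiently large even $n$,
\[\nu(n)\geq\frac{n}{h(n)\log^9 n}.\]
\end{theorem}

Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. Jia~\cite{Jia} proved that, for each $\varepsilon>0$, the interval $[x,x+x^{1/20+\varepsilon}]$ contains a prime for almost all integers $x$. Applying these to two adjacent intervals gives the following.

\begin{corollary}
We have $\nu(n)\geq n^{0.474}$ for every sufficiently large even $n$. For each $\varepsilon>0$, we have $\nu(n)\geq n^{0.95-\varepsilon}$ for all even $n$ outside a set of density zero.
\end{corollary}

Cram\'er's conjecture predicts that $h(n)=O(\log^2n)$. A much weaker hypothesis already determines the exponent.

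\begin{corollary}
If the gap following a prime $p$ is $p^{o(1)}$, then $\nu(n)=n^{1-o(1)}$. Under Cram\'er's conjecture, $n/\log^{12}n\leq\nu(n)\leq n-3$ for all large even $n$.
\end{corollary}

We do not obtain a near-linear bound for all $n$ unconditionally, and the method says nothing about $N(n)$. Both points are discussed in Section~\ref{remarks}.

\section{Proof overview}
Take a prime $p$ slightly larger than $n/2$. We begin with many pairwise orthogonal colourings of $K_{2p}$, each using $2p$ colours. The edges inside the two halves receive colours of type $A$, and the edges between the halves receive colours of type $B$. Deleting some vertices and colours leaves $n$ vertices, $n-1$ colours and some uncoloured edges.

The difficulty is that recolouring an edge in one colouring can destroy orthogonality with any of the others. Here the two types help. Initially no edge has a type $A$ colour in one colouring and a type $B$ colour in another. So if an edge is recoloured in a single colouring, with a colour of the \emph{opposite} type, then it can conflict only with other recoloured edges. We repair all the colourings using such changes, in six steps.
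\begin{enumerate}
\item Colour the edges whose colour was deleted.
\item Colour all uncoloured edges inside the halves.
\item Turn each type $B$ colour into a perfect matching.
\item Make each type $A$ colour miss equally many vertices in the two halves.
\item Split the remaining defects into pieces of bounded size.
\item Remove these pieces.
\end{enumerate}
The last two steps use switches of size $O(\log n)$, built from a small Latin trade in $\F_p$. All switches are chosen randomly, so that the changes stay well spread.

Several ingredients have precedents. The colourings of the halves come from the starters of Mullin and Nemeth~\cite{MN}, as generalized by Dinitz~\cite{Dinitz79}. Joining two halves by orthogonal Latin squares is in the spirit of Wallis's duplication of Room squares~\cite{Wallis}. Completion by small switches is used in~\cite{Bartlett,MPS}. Writing a leftover as a difference of triangles, and then realizing the negative triangles by trades, is an idea from Keevash's work on designs~\cite{Keevash}.

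\section{Preliminaries}
\subsection{Basic notation}
Logarithms are natural, $n$ is large, and implied constants are absolute. Put $h=h(n)$ and $k=\lceil n/(h\log^9n)\rceil$. We may assume that $k\geq2$, so that
\begin{equation}\label{kh}
kh\leq 2n/\log^9n.
\end{equation}
A power of $2$ which divides both $p'-1$ and $p''-1$ also divides $p''-p'$. Hence there is a prime $p\in(n/2,n/2+h]$ for which the odd part of $p-1$ is at least $(p-1)/h$. Let $\F=\F_p$, and let $\Gamma$ be the largest subgroup of $\F^*$ of odd order. As $-1\notin\Gamma$, we can fix a union $H$ of cosets of $\Gamma$ such that $H$ and $-H$ partition $\F^*$. Every $\lambda\in-\Gamma$ satisfies $\lambda H=-H$ and $\lambda\neq1$.

A line in $\F^2$ is \emph{transverse} if it contains exactly one point of the form $(r,r)$. A random point of $\F^2$ is \emph{centred at $r$} if it is uniform on $\F^2$, or uniform on a transverse line through $(r,r)$.

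A \emph{variable} is a uniformly random element of $\F$, and distinct variables are independent. A non-constant affine function of variables is uniform on $\F$. For $r\in\F$, an \emph{$r$-form} is a function $r+\sum_l a_l(\omega_l-r)$ of variables $\omega_l$. We use two simple facts.
\begin{itemize}
\item If $P$ and $P'$ are distinct $r$-forms, then $(P,P')$ is centred at $r$. This is because $(P-r,P'-r)$ is uniform on a subspace not contained in the diagonal.
\item If $P$ is any non-constant affine function, then $(r,P)$ and $(P,r)$ are centred at $r$.
\end{itemize}

\subsection{Tools}
\begin{theorem}[Szabados~\cite{Szabados}]
For every prime $p$ there is a Latin square which differs from the addition table of $\F_p$ in at least one and at most $O(\log p)$ cells.
\end{theorem}
Fix such a square $\Lambda$, and let $Q\subseteq\F^2$ be the set of cells where it differs from the addition table. After translating and rescaling rows, columns and symbols, we may assume that $\Lambda(0,0)=1$. In particular $(0,0)\in Q$.

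\begin{lemma}\label{tail}
Let $\xi_1,\dots,\xi_m$ be random variables with values in $[0,s]$. Suppose that the expectation of $\xi_l$ given the past is always at most a constant $\mu_l$, and let $\mu=\sum_l\mu_l$. Then $\mathbb P(\sum_l\xi_l\geq2\mu+sx)\leq e^{-x}$.
\end{lemma}
\begin{proof}
Since $e^y\leq1+2y$ on $[0,1]$, we have $\mathbb E\exp(\sum_l\xi_l/s)\leq e^{2\mu/s}$. Apply Markov's inequality.
\end{proof}

\section{The initial colourings}
\subsection{Colourings of $K_{2p}$}
The vertices of $K_{2p}$ are $x^0$ and $x^1$ for $x\in\F$, and the colours are $A_c$ and $B_c$ for $c\in\F$. We call $x$ and $c$ the \emph{labels} of these vertices and colours. Each edge has a \emph{type} and a pair of \emph{coordinates}.
\begin{itemize}
\item The edge $x^0y^1$ has type $B$ and coordinates $(x,y)$.
\item If $y-x\in H$, then $x^0y^0$ has type $A$ and coordinates $(x,y)$.
\item If $y-x\in-H$, then $x^1y^1$ has type $A$ and coordinates $(x,y)$.
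\end{itemize}
An edge is determined by its type and its coordinates. For $\lambda\in-\Gamma$ let
\[f_\lambda(x,y)=\frac{y-\lambda x}{1-\lambda}.\]
Thus $f_\lambda(x,y)=c$ exactly when $(x,y)=(c+z,c+\lambda z)$ for some $z$. The colouring $\psi_\lambda$ gives an edge with coordinates $(x,y)$ the colour of its own type with label $f_\lambda(x,y)$.

\begin{lemma}\label{base}
In $\psi_\lambda$, each $B_c$ is a perfect matching, and each $A_c$ is a matching missing only $c^0$ and $c^1$. If $\lambda\neq\mu$, then $(f_\lambda,f_\mu)$ is a bijection from $\F^2$ to itself.
\end{lemma}
\begin{proof}
The claim about $B_c$ is clear. The edges of $A_c$ in the first half join $c+z$ to $c+\lambda z$, where $(\lambda-1)z\in H$. For $w\neq0$, exactly one of $z=w$ and $z=w/\lambda$ satisfies this condition, as $\lambda H=-H$. The second half is the same. Finally, $y-\lambda x$ and $y-\mu x$ are linearly independent.
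\end{proof}

For $a,b\in\F$ and $z$ with $(\lambda-1)z\in H$, let $R(a,b,z)$ be the $4$-cycle
\[(a+z)^0,\quad(a+\lambda z)^0,\quad(b+\lambda^2z)^1,\quad(b+\lambda z)^1.\]
In $\psi_\lambda$, its edge in the first half has colour $A_a$, its edge in the second half has colour $A_b$, and its other two edges have colour $B_{f_\lambda(a,b)}$. If $(\lambda-1)z\in-H$, put $R(a,b,z)=R(a,b,z/\lambda)$. In both cases $R(a,b,z)$ contains the edge $(a+z)^0(b+\lambda z)^1$, and each of its edges has coordinates
\begin{equation}\label{coords}
(a'+\lambda^ez,\ b'+\lambda^{e+1}z)\quad\text{with }e\in\{-1,0,1\}\text{ and }(a',b')\in\{(a,a),(a,b),(b,b)\}.
\end{equation}
The cycle $R(c,c,z)$ alternates between $A_c$ and $B_c$. So two cycles $R(c,c,z)$ and $R(c',c',z')$ are edge-disjoint unless $c'=c$ and $z'\in\{z,\lambda z,z/\lambda\}$.

\subsection{Releasing a triangle}\label{release}
Fix $\lambda$ and write $f_\lambda(x,y)=\alpha x+\beta y$, where $\alpha,\beta\neq0$ and $\alpha+\beta=1$. A \emph{triangle} $T=(u,v,c)$ consists of the vertices $u^0,v^1$ and the colour $A_c$. Put $\Delta=c-f_\lambda(u,v)$. For $q=(q_1,q_2)\in Q$ define
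\[X_q=u+\frac{q_1\Delta}{\alpha},\qquad Y_q=v+\frac{q_2\Delta}{\beta},\qquad S_q=f_\lambda(X_q,Y_q)=c+(q_1+q_2-1)\Delta,\qquad Z_q=X_q-S_q.\]
The edge $e_q=X_q^0Y_q^1$ lies on $R_q=R(S_q,S_q,Z_q)$, and $e_{(0,0)}=u^0v^1$.

Suppose that $\Delta$ and all $Z_q$ are non-zero and that the cycles $R_q$ are edge-disjoint. Consider a proper partial colouring which agrees with $\psi_\lambda$ on these cycles. To \emph{release} $T$, do the following.
\begin{enumerate}[(1)]
\item Exchange the two colours on each $R_q$. Now $e_q$ has the type $A$ colour with label $f_\lambda(u,v)+(q_1+q_2)\Delta$.
\item Give each $e_q$ the type $A$ colour with label $f_\lambda(u,v)+\Lambda(q)\Delta$. Now $u^0v^1$ has colour $A_c$.
\item Uncolour $u^0v^1$.
\end{enumerate}
Operation (1) preserves the colours present at each vertex. So does (2), because $\Lambda$ and the addition table are Latin squares which agree outside $Q$. Thus the colouring remains proper, and the net effect is that $u^0v^1$ is uncoloured and $A_c$ is missing at $u^0$ and $v^1$. Every other edge of the cycles has a new colour of the type opposite to its own. The label of this colour has the form $c+\gamma\Delta$, where $\gamma$ does not depend on $T$.

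\begin{lemma}\label{forms}
Regard $u,v,c$ as indeterminates.
\begin{enumerate}[(i)]
\item The functions $c$, $u-c$ and $\Delta$ are linearly independent, and $Z_q-(u-c)$ is a multiple of $\Delta$.
\item If $q\neq q'$ and $e\in\{-1,0,1\}$, then $(S_{q'},Z_{q'})\neq(S_q,\lambda^eZ_q)$.
\item The pair $(S_q,Z_q)$ involves at least two of $u,v,c$. If it involves exactly two, then the corresponding two of the identities $X_q=u$, $Y_q=v$, $S_q=c$ hold.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the definitions and $\beta\neq0$. For (ii), equality of the coefficients of $u-c$ forces $e=0$. Then $X_q=X_{q'}$ and $Y_q=Y_{q'}$, so $q=q'$. For (iii), the pairs $(S_q,Z_q)$ and $(X_q,Y_q)$ determine each other. The latter is independent of $c$ only if $q=(0,0)$, of $v$ only if $q=(0,1)$, and of $u$ only if $q=(1,0)$. In these three cases the stated identities hold.
\end{proof}

\subsection{Choosing the multipliers and deleting vertices}
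Let $\K(\lambda)$ consist of the elements $\lambda^e$, $-\lambda^e$ and $1-\lambda^e$, together with the coefficients of $u,v,c$ in $S_q+\lambda^eZ_q$, for $-1\leq e\leq2$ and $q\in Q$. This set contains $0$ and $1$ and has size $O(\log n)$. Call $\mu$ \emph{bad for} $\lambda$ if $y=\mu x$ for some $(x,y)\neq(0,0)$ with $x,y\in\K(\lambda)-\K(\lambda)$. Only $O(\log^4n)$ elements are bad for a given $\lambda$, while $|\Gamma|\geq(p-1)/h$. By Tur\'an's theorem and~\eqref{kh}, there are distinct $\lambda_1,\dots,\lambda_k\in-\Gamma$, none bad for another. Write $f_j$, $\psi_j$ and $\K_j$ for $f_{\lambda_j}$, $\psi_{\lambda_j}$ and $\K(\lambda_j)$. Then
\begin{equation}\label{generic}
f_i(x,y)\neq0\quad\text{whenever $i\neq j$, $x,y\in\K_j-\K_j$ and $(x,y)\neq(0,0)$.}
\end{equation}

Next choose $D^+\subseteq\F$ of size $p-n/2+1\leq h+1$ such that, for all $x\neq y$, at most $\log n$ indices $j$ satisfy $f_j(x,y)\in D^+$. A uniformly random set works. Indeed, the $k$ values $f_j(x,y)$ are distinct, so a given pair fails with probability at most $(k(h+1)/p)^{\log n}\leq n^{-3}$. Obtain $D$ by removing one element from $D^+$, and note that $D$ is non-empty.

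Delete the vertices with labels in $D$, the colours $B_c$ with $c\in D$, and the colours $A_c$ with $c\in D^+$. This leaves a copy of $K_n$ with halves $V_0,V_1$ of equal size, and exactly $n-1$ colours. We call these vertices and colours \emph{retained}. If $A_c$ is retained then so is $B_c$.

Let $\phi_j$ be the partial colouring of $K_n$ inherited from $\psi_j$. For an edge $e$ of $K_n$, let $J(e)$ be the set of $j$ for which $\psi_j(e)$ was deleted. Call $e$ an \emph{orphan} if $J(e)\neq\emptyset$. An edge $x^0x^1$ has colour $B_x$ in every $\psi_j$, so it is not an orphan. Hence $|J(e)|\leq\log n$ for all $e$. We write $f_i(e)$ for the value of $f_i$ on the coordinates of $e$.

\section{Random recolouring}
\subsection{Tasks and marks}
We change the $\phi_j$ by a sequence of random operations, called \emph{tasks}. They obey the following rules.
\begin{enumerate}[(R1)]
\item A new colour on an edge always has the type opposite to that of the edge.
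\item An orphan $e$ is changed by exactly one task, which colours no other edge. This task chooses $(d_e,\omega_e)\in D\times\F$ and, for each $j\in J(e)$, gives $e$ a colour with label $f_j(d_e,\omega_e)$ in $\phi_j$. Two orphans $e,e'$ with $|J(e)\cap J(e')|\geq2$ receive different pairs.
\item Any other edge is changed in at most one colouring $\phi_j$. The first task to change it \emph{claims} it for $j$. A task which does not colour an orphan changes only one colouring.
\end{enumerate}
In particular, an unclaimed edge which is not an orphan has its original colour in every $\phi_j$.

Each task has a list of \emph{marks}. A mark is a random point of $\F^2$, uniform on the plane or on a fixed transverse line, and it has a \emph{kind} $(j,i)\in[k]^2$. We require the following in every outcome.
\begin{itemize}
\item The coordinates of each edge claimed for $j$ are the value of a mark of kind $(j,j)$.
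\item If $e$ receives a colour with label $c$ in $\phi_j$, then for every $i\neq j$ the point $(c,f_i(e))$ is the value of a mark of kind $(j,i)$.
\end{itemize}
There is an $s=\Theta(\log n)$ such that each task has at most $s$ marks of any one kind, at most $s$ marks of kinds $(j,j)$ altogether, and at most $ks$ marks in total. When a task is performed, the values of its marks of kind $(j,i)$ are added to a multiset $W_{j,i}$, which is initially empty.

An outcome of a task is \emph{sound} if all of the following hold.
\begin{itemize}
\item The vertices and colours it uses are retained, and (R2) is respected.
\item The edges to be claimed are distinct, are not orphans, and each have two different coordinates.
\item For $i\neq j$, no two edges of the same type which it colours in $\phi_j$ give the same point $(c,f_i(e))$.
\end{itemize}
An outcome is \emph{blocked} if a mark of kind $(j,j)$ lies in $\bigcup_iW_{i,i}$, or if a mark of kind $(j,i)$ with $i\neq j$ has a value $(x,y)$ with $(x,y)\in W_{j,i}$ or $(y,x)\in W_{i,j}$. We use only sound, unblocked outcomes. These never claim an edge twice.

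\begin{lemma}\label{orth}
At all times, no two edges have the same colour in $\phi_i$ and also the same colour in $\phi_j$, for $i\neq j$.
\end{lemma}
\begin{proof}
Suppose that two edges have a common colour with label $c$ in $\phi_j$, and a common colour with label $c'$ in $\phi_i$.

First let these two colours have the same type. By Lemma~\ref{base} there is a unique $(x,y)$ with $f_j(x,y)=c$ and $f_i(x,y)=c'$. If one of our edges has the same type as the colours, then both of its colours are original, so its coordinates are $(x,y)$ and $x\notin D$. If it has the opposite type, then both colours are new. It is then an orphan $e$ with $i,j\in J(e)$ and $(d_e,\omega_e)=(x,y)$, so $x\in D$. There is at most one edge of each sort, and the two sorts cannot both occur.

Now let the colours have different types. Then exactly one of the two colours is new on each edge. So each edge has put $(c,c')$ in $W_{j,i}$ or $(c',c)$ in $W_{i,j}$. If these new colours came from different tasks, the later outcome was blocked. If they came from one task, both are new in the same colouring. The edges then have the same type, and the outcome was not sound.
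\end{proof}

\subsection{Performing many tasks}
Say that the current state is \emph{$G$-sparse} if every transverse line contains at most $G$ points of each $W_{j,i}$, counted with multiplicity.

Each task has a bounded, non-empty set of \emph{roots} in $\F$. It may also have $O(1)$ \emph{given edges}, which are uncoloured edges fixed in advance that it is to colour. Every mark will be centred at a root, except that a mark of kind $(j,i)$ with $i\neq j$ may instead be centred at $f_i(e)$ for a given edge $e$. A list of tasks is \emph{$G$-bounded} if the following holds for all $r\in\F$ and $i\neq j$: among the tasks which change $\phi_j$, there are $O(G)$ with root $r$, and $O(G)$ with a given edge $e$ satisfying $f_i(e)=r$.

\begin{lemma}\label{greedy}
Let $\log n\leq G=O(h\log^6n)$. Suppose that the state is $G$-sparse and that we have a $G$-bounded list of tasks. Suppose that each task is sound with probability at least $2/3$, whatever the earlier outcomes. Then the tasks can be performed in turn, with sound and unblocked outcomes, so that the final state is $O(G\log n)$-sparse.
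\end{lemma}
\begin{proof}
Let $G'=CsG$ for a large constant $C$. While the state is $G'$-sparse, the next outcome is blocked with probability at most
\[3ksG'/p=O(kh\log^8n/p)=o(1),\]
by~\eqref{kh}. So it is sound and unblocked with probability at least $1/2$. Sample it conditionally on this event, and stop if the state ceases to be $G'$-sparse.

Fix a kind $(j,i)$ and a transverse line $\ell$. The list has $O(sGp)$ marks of this kind, of which $O(sG)$ are uniform on $\ell$. Each of the others lies on $\ell$ with probability at most $1/p$. Conditioning at most doubles probabilities. So the conditional expectations of the numbers of new points of $W_{j,i}$ on $\ell$ are bounded by constants with sum $O(sG)$, where the implied constant does not depend on $C$. By Lemma~\ref{tail}, with probability at least $1-n^{-10}$ there are $O(sG+s\log n)=O(sG)$ such points. A union bound over all kinds and lines shows that, for large $C$, the process finishes in a $G'$-sparse state with positive probability.
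\end{proof}

\begin{lemma}\label{left}
Suppose that all orphans have been coloured and that the state is $G$-sparse, where $G\geq h$. Then the following hold in each $\phi_j$.
\begin{enumerate}[(i)]
\item Every vertex is in $O(G)$ uncoloured edges and misses the same number of colours.
\item Every colour is missing at $O(G)$ vertices.
\item For all $i$ and $r$, there are $O(G)$ uncoloured edges $e$ with $f_i(e)=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Uncoloured edges have been claimed for $j$, so their coordinates are in $W_{j,j}$. The lines $x=r$, $y=r$ and $f_i(x,y)=r$ are transverse. This gives (i) and (iii), as there are $n-1$ colours and $\phi_j$ is proper. A retained colour is initially missing at $O(h)$ vertices, and $O(G)$ of its original edges have been claimed for $j$. This gives (ii).
\end{proof}

\subsection{Affine tasks}
After the orphans have been coloured, all tasks take the following form. The task changes one colouring $\phi_j$ and depends on $O(1)$ variables. It has $O(\log n)$ \emph{candidates} $(X,Y)$, which are pairs of affine functions of the variables. Every edge it claims has the coordinates of a candidate. It also has $O(\log n)$ \emph{assignments} $(X,Y,C)$, where $C$ is affine and $(X,Y)$ is a candidate or the coordinate pair of a given edge. Every edge it colours, together with the label of the new colour, is described by an assignment. The marks are the candidates, of kind $(j,j)$, and the points $(C,f_i(X,Y))$, of kind $(j,i)$.

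We call such a task \emph{good} if it has the following properties.
\begin{enumerate}[(a)]
\item For each candidate, $Y-X$ is non-constant and $(X,Y)$ is centred at a root.
\item The coefficients of the variables in each candidate lie in $\K_j$. Two candidates with the same coefficients differ by a multiple of a vector in $\K_j^2$.
\item For each assignment and each $i\neq j$, the point $(C,f_i(X,Y))$ is centred at a root, or at $f_i(e)$ for a given edge $e$. Different given edges receive different variables as their labels.
\item If a vertex, a new colour, or the $\psi_j$-colour of a claimed edge has a constant label, then it is retained.
\item The edges to be claimed are well defined and distinct with probability $1-o(1)$.
\end{enumerate}
By~\eqref{generic}, the first part of (b) implies that for $i\neq j$ the function $f_i(X,Y)$ depends on every variable on which the candidate $(X,Y)$ depends. We use this when checking (c). Note also that the second part of (b) holds for a pair of $r$-forms and a pair of $r'$-forms, provided that the coefficients of the roots lie in $\K_j$. Indeed, the coefficient of the root is determined by the others.

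\begin{lemma}\label{sound}
A good task is sound with probability $1-o(1)$.
\end{lemma}
\begin{proof}
The vertices, the new colours and the $k$ original colours of the claimed edges are described by $O(k\log n)$ functions. Each is non-constant or describes something retained. So the probability of using a deleted vertex or colour, or of claiming an orphan, is $O(kh\log n/p)=o(1)$. By (a) and (e), the second condition for soundness then holds with probability $1-o(1)$.

Two different edges of the same type are described by assignments $(X,Y,C)$ and $(X',Y',C')$ with $(X,Y)\neq(X',Y')$. Fix $i\neq j$. If both pairs are candidates, then $f_i(X,Y)-f_i(X',Y')$ is not identically zero, by (b) and~\eqref{generic}. If just one is a candidate, this difference is non-constant. If both are given edges, then $C-C'$ is non-constant. So the third condition fails with probability $O(k\log^2n/p)=o(1)$.
\end{proof}

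\section{Completion}
We now prove Theorem~\ref{main}. Each of the six steps applies Lemma~\ref{greedy} once, to a list containing the tasks for all $k$ colourings. We start with $G=h\log n$ and multiply $G$ by $O(\log n)$ after each step, so the condition on $G$ always holds. In Steps 2--6 the list is $G$-bounded by Lemma~\ref{left}. In those steps we fix $j$ and write $\lambda=\lambda_j$ and $f=f_j$.

\subsection{Step 1: colouring the orphans}
For each orphan $e$, choose $(d,\omega)\in D\times\F$ uniformly. For each $j\in J(e)$, give $e$ the colour of the opposite type with label $c_j=f_j(d,\omega)$ in $\phi_j$. At both ends of $e$, claim and uncolour the original edge of this colour. This keeps $\phi_j$ proper. The roots are the labels of the ends of $e$, and $e$ is the given edge.

The edge claimed for $j$ at an end with label $x$ has coordinates
\begin{equation}\label{star}
(x,\ c_j+\lambda_j(x-c_j))\quad\text{or}\quad(c_j+\lambda_j^{-1}(x-c_j),\ x).
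\end{equation}
We take both points as marks of kind $(j,j)$, and take $(c_j,f_i(e))$ as a mark of kind $(j,i)$. Since $c_j$ is uniform, these are centred at $x$ and at $f_i(e)$ respectively. Each vertex is in $O(h)$ orphans with $j\in J(e)$. For $i\neq j$, there are $O(h)$ such orphans with a prescribed value of $f_i$. So the list is $G$-bounded.

We check soundness. For either point in~\eqref{star}, the non-constant coordinate and all $k$ values $f_i$ are uniform. So with probability $1-o(1)$, everything used is retained and the claimed edges are non-orphans with different coordinates. Edges claimed at different ends of $e$ are distinct, as their type differs from that of $e$. The other end of the edge claimed for $j$ at $x$ has label
\[\omega+\lambda_j(x-d)\quad\text{or}\quad d+\lambda_j^{-1}(x-\omega).\]
As $x\notin D$, two such functions of $\omega$ with different $j$ are never identical. (For one of each form, identity would force both multipliers to equal $-1$.) So the claimed edges are distinct with probability $1-O(\log^2n/p)$. Finally, $O(|D|^2\log^2n)$ orphans share two indices with $e$. Hence (R2) fails with probability $O(|D|\log^2n/p)=o(1)$.

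\subsection{Step 2: colouring the type $A$ edges}
For each uncoloured type $A$ edge $e$, take a variable $c$. Give $e$ the colour $B_c$, and claim and uncolour the original $B_c$ edges at its ends. The roots are the labels of the ends. The candidates are as in~\eqref{star} with $c_j=c$, and the only assignment is that of $c$ to $e$. Properties (a)--(e) are immediate.

After this step every type $A$ edge is coloured. No later task leaves a type $A$ edge uncoloured.

\subsection{Step 3: completing the type $B$ colours}
Each colour $B_c$ is missing at an even number of vertices. Pair these up, and make a task for each pair $x,y$, with the labels of $x$, $y$ and $B_c$ as roots. For a vertex $w$, let $w^*$ be its neighbour in the original matching $B_c$. Its label is $c+\lambda^{\pm1}(w-c)$, with the sign determined by the half containing $w$.

Let $w$ and $w'$ be vertices in the half of $x$ whose labels are variables. Claim the edges of the path
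\[x,\ w,\ w^*,\ y\qquad\text{or}\qquad x,\ w,\ w^*,\ w'^*,\ w',\ y,\]
according as $x,y$ are in different halves or in the same half. Give the type $A$ edges of the path the colour $B_c$, and uncolour its type $B$ edges. Now $B_c$ is present at $x$ and $y$, and remains present wherever it was before.

Each type $A$ edge of the path gives two candidates, one for each order of its ends. Each type $B$ edge gives one. Every candidate either has a root as one coordinate or is a pair of distinct $c$-forms, which gives (a). As $\lambda\neq1$, different candidates have different coefficients, which gives (b). The new colour has the constant label $c$, which gives (c). Property (d) is clear, and (e) follows from (a) and (b).

After this step each type $B$ colour is a perfect matching. All later tasks preserve this.

\subsection{Step 4: balancing the type $A$ colours}
For a retained colour $A_a$, let $\delta(a)$ be the number of vertices of $V_0$ at which it is missing, minus the number in $V_1$. This is even, since $|V_0|=|V_1|$. Each vertex misses as many colours as it has uncoloured edges, and these edges all join $V_0$ to $V_1$. So $\sum_a\delta(a)=0$. Take $|\delta(a)|/2$ copies of each $a$, and pair the copies with $\delta<0$ with those with $\delta>0$.

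For a pair $a,a'$ with $\delta(a)<0<\delta(a')$, make a task with roots $a,a'$ and variables $b,\omega,\omega'$. Claim the edges of
\[R(a,b,\omega-a)\quad\text{and}\quad R(b,a',\omega'-b).\]
In each cycle, move the colour of the two type $B$ edges to the two type $A$ edges, leaving the former uncoloured. This raises $\delta(a)$ by $2$, lowers $\delta(a')$ by $2$, and changes no other value.

The candidates are given by~\eqref{coords}. They are pairs of distinct $a$-forms for the first cycle, and of distinct $a'$-forms for the second. So (a) and (b) hold. The candidates of the first cycle depend on $\omega$, and those of the second on $\omega'$. The new labels $f(a,b)$ and $f(b,a')$ are $a$-forms and $a'$-forms which depend on neither. This gives (c) and (e). Property (d) holds as $A_a$ and $A_{a'}$ are retained.

\subsection{The leftover graph}
Let $\mathcal A$ be the set of retained type $A$ colours. The \emph{leftover graph} $L$ of $\phi_j$ is the tripartite graph on $V_0\cup V_1\cup\mathcal A$ which consists of the uncoloured edges and of the pairs formed by a vertex and a colour missing there. Direct its edges as $V_0\to V_1\to\mathcal A\to V_0$. After Step 4, every in-degree equals the corresponding out-degree, so $L$ decomposes into directed cycles. Its maximum degree is $O(G)$ by Lemma~\ref{left}.

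Releasing a triangle adds its three edges to $L$. Conversely, a triangle $(u,v,c)$ of $L$ can be \emph{filled} by giving $u^0v^1$ the colour $A_c$, which removes its three edges from $L$.

\begin{lemma}\label{good}
Consider a task which releases $O(1)$ triangles. Suppose that each triangle has at most one root, its other entries being distinct variables, and that any two triangles share at most one variable. Suppose also that if two triangles with roots share a variable, then their roots are distinct vertices of $V_0$ or are adjacent in $L$. Then the task is good.
\end{lemma}
\begin{proof}
Consider a triangle $(u,v,c)$ with root $r$. If it has no root, let $r$ be any root of the task. Its candidates are the pairs
\[(X,Y)=(S_q+\lambda^eZ_q,\ S_q+\lambda^{e+1}Z_q),\qquad q\in Q,\ e\in\{-1,0,1\}.\]
These are $r$-forms. A non-zero linear function of $u,v,c$ with coefficient sum zero involves at least two of them, so it is non-constant. This applies to $\Delta$ and to $Z_q$, and it gives (a). Property (b) follows from the definition of $\K_j$.

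A new label has the form $C=c+\gamma\Delta$, while
\[f_i(X,Y)=S_q+\lambda^e\,\frac{\lambda-\lambda_i}{1-\lambda_i}\,Z_q.\]
By Lemma~\ref{forms}(i), these are distinct $r$-forms for $i\neq j$, so (c) holds. A constant label must equal the root, so it is not in $D$. The labels of colours have the form $c+\gamma\Delta$, which is never identically $u$ or $v$. So such a label is constant only if the root is $c$, and then $A_c$ and $B_c$ are retained. This gives (d).

For (e), take two of the cycles, with parameters $(S,Z)$ and $(S',Z')$. It suffices to show that $(S',Z')=(S,\lambda^eZ)$ is not an identity in the variables for $e\in\{-1,0,1\}$, since it then holds with probability at most $1/p$. For cycles from the same triangle this is Lemma~\ref{forms}(ii).

For cycles from different triangles, an identity is possible only if both pairs depend on a shared variable $w$ and on no other variable. By Lemma~\ref{forms}(iii), both triangles then have roots, and each edge $e_q$ is determined by $w$ and the root. There are three cases.
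\begin{itemize}
\item The roots are distinct vertices $x^0,x'^0$. In this case $w$ is a vertex of $V_1$ or a colour. If it is a vertex, then $S-S'=f(x,w)-f(x',w)\neq0$. If it is a colour, then $Z=x-w$ and $Z'=x'-w$, which are not proportional.
\item One root is a colour and the other is a vertex. Then $w$ is a vertex, and exactly one of $S,S'$ is constant.
\item The roots are the ends of an uncoloured edge $x^0y^1$. Then $w$ is a colour, $Z=x-w$ and $Z'=(y-w)/\lambda$. These are not proportional, because $x\neq y$ for every claimed edge.\qedhere
\end{itemize}
\end{proof}

\subsection{Step 5: shortening the cycles}
Fix a decomposition of $L$ into directed cycles. Consider one which meets $V_0$ in $x_0,x_1,\dots,x_{l-1}$, in this order. For each $m$ with $1\leq m<l/2$, make a task with roots $x_m,x_{l-m}$ and variables $w,a,a'$. It releases the triangles $(x_m,w,a)$ and $(x_{l-m},w,a')$. By Lemma~\ref{good} this task is good. It adds to $L$ the two directed paths
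\[x_m\to w\to a'\to x_{l-m}\qquad\text{and}\qquad x_{l-m}\to w\to a\to x_m.\]
These pairs of paths cut the cycle like the rungs of a ladder. So after this step, $L$ decomposes into directed closed trails of length at most $12$.

\subsection{Step 6: removing the leftover}
Let $z_0,z_1,\dots,z_{3l-1}$ be one of these trails, with indices modulo $3l$. Make a task whose roots are the labels of the $z_m$, and whose given edges are the uncoloured edges of the trail. For each $m$, take a variable $w_m$, viewed as an element of the part containing neither $z_m$ nor $z_{m+1}$. Release the triangles
\[\{z_m,w_{m-1},w_m\}\quad(0\leq m<3l),\qquad\{w_0,w_{3m-1},w_{3m+1}\}\quad(1\leq m<l).\]
Then fill the triangles
\[\{z_m,z_{m+1},w_m\}\quad(0\leq m<3l),\]
\[\{w_0,w_{3m+1},w_{3m+2}\}\quad(0\leq m<l),\qquad\{w_{3m-1},w_{3m},w_{3m+1}\}\quad(1\leq m<l).\]
Each of these triples meets all three parts.

The trail and the first released family together have the same edges as the first filled family together with the cycle $w_0w_1\cdots w_{3l-1}$. This cycle and the second released family together have the same edges as the other two filled families. So the filling is possible, and the net effect is to remove the trail from $L$.

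Two released triangles share at most one variable. Two with roots share one only if their roots are consecutive on the trail. So Lemma~\ref{good} applies to the releases. Each filled triangle adds an assignment $(X,Y,C)$, where $(X,Y)$ is a given edge or is the edge $e_{(0,0)}$ of a released triangle. We check (c) for these.
\begin{itemize}
\item For a given edge $e=z_mz_{m+1}$ we have $C=w_m$. So the mark is centred at $f_i(e)$, and different given edges receive different variables.
\item Otherwise $f_i(X,Y)$ is non-constant, and $C$ is a root or a variable on which $X$ and $Y$ do not depend. So the mark is centred at a root.
\end{itemize}
A constant $C$ is the label of a colour in $\mathcal A$, so (d) still holds. Hence the task is good.

After Step 6 all the leftover graphs are empty. Each $\phi_j$ is therefore a proper colouring of all of $K_n$ with $n-1$ colours, that is, a $1$-factorization. By Lemma~\ref{orth} they are pairwise orthogonal, so $\nu(n)\geq k$. This proves Theorem~\ref{main}.\qed

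\section{Concluding remarks}\label{remarks}
\begin{itemize}
\item The factor $h(n)$ arises because each colouring changes about $hn$ edges, and we need these sets of edges to be nearly disjoint for different colourings. Removing it seems to require an algebraic way to change one edge in many colourings at once. We have not tried to optimize the power of the logarithm. We expect that neither loss is needed.

\begin{conjecture}
There is a $c>0$ such that $\nu(n)\geq cn$ for all even $n$.
\end{conjecture}

\item The proof relies on the fact that two orthogonal $1$-factorizations of $K_n$ use only about half of all pairs of colours. We arranged the unused pairs to be those of different types. Two orthogonal Latin squares use every pair of symbols, so this argument gives no bound on $N(n)$.
\end{itemize}

\end{document}
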